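\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{Finite-size corrections to maximum matching on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The average size of a maximum matching of the random graph $G(n,c/n)$ is determined beyond its extensive term. For every $c\ne e$ it differs from the Karp--Sipser (cavity) formula by a constant, up to $o(1)$, and this constant is obtained in closed form. The constant diverges at the transition $c=e$, where the correction is shown to be of exact order $n^{1/5}$. The proof rests on a corrected Bethe energy whose mean is almost conserved by leaf removal.
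\end{abstract}

\section{Introduction}

Maximum matching is one of the few optimization problems whose typical optimum on a random graph is known at every density. Let $\nu$ be the size of a maximum matching of $G(n,c/n)$. Karp and Sipser \cite{KS} analysed the repeated removal of leaves and proved that $\E\nu=nx(c)+o(n)$, with
\begin{equation}\label{eq:x}
x(c)=1-\tfrac12(\alpha+\beta+c\alpha\beta).
\end{equation}
Here $\alpha$ and $\beta$ are the smallest and the largest root of $t=\exp(-ce^{-ct})$. Zhou and Ou-Yang \cite{ZO} reached the same expression by the cavity method (their $p_2$ and $1-p_1$ are $\alpha$ and $\beta$). They associated the splitting of the two roots at $c=e$ with a continuous phase transition. The cavity analysis was developed further in ref.~\cite{ZM}, and eq.~(\ref{eq:x}) was extended rigorously to other degree distributions in ref.~\cite{BLS}.

Much finer information is now available on the fluctuations and on the core, the graph that survives leaf removal. The core was studied for $c\neq e$ in refs.~\cite{AFP,FP}. A central limit theorem for $\nu$ was proved by Pittel for $c<1$ \cite{Pittel}, by Krea\v{c}i\'c for $c>e$ \cite{Kreacic}, and by Glasgow, Kwan, Sah and Sawhney for all $c$ \cite{GKSS}. The last authors point out that their theorem is centred at a mean which they cannot locate to within the size $\sqrt n$ of the fluctuations. Budzinski and Contat \cite{BC} proved that the core has order $n^{3/5}$ at $c=e$, and suggested that such estimates should sharpen our knowledge of the mean. In the physics literature, finite-size corrections on random graphs have been expressed, without proof, as sums over loops \cite{Ferrari}.

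Two questions are thus left open. (1) By how much does the average matching size differ from $nx(c)$? (2) Does the transition at $c=e$ show in this difference? We answer both. Put $a=c\beta$ and $b=c\alpha$.

\medskip\noindent\textbf{Theorem.} \emph{For every fixed $c>0$ with $c\ne e$,
\begin{equation}\label{eq:main}
\E\nu=nx(c)-\tfrac12\kappa(c)+o(1),
\end{equation}
where
\begin{equation}\label{eq:kappa}
\kappa(c)=-\frac{ab}{2}+\frac{ab\,(2-a-b)}{2c\,(1-ab)}+\frac{b\,(a-1)}{2(1-ab)}
+\frac14\ln\frac{1+b}{1-b}+\frac12\,1_{\{c>e\}}.
\end{equation}
For $c=e$ there is a constant $C$ such that, for all large $n$,
\begin{equation}\label{eq:crit}
C^{-1}n^{1/5}\le nx(e)-\E\nu\le C\,n^{1/5}.
\end{equation}}

The variance of $\nu$ has order $n$ \cite{GKSS}. Hence the central limit theorem of ref.~\cite{GKSS} holds with the explicit centring $nx(c)$ for every $c$, including $c=e$.

Our method is to attach a Bethe energy to the degree sequence of the partly reduced graph. After an explicit fluctuation term is added, its drift under leaf removal is so small that the total drift vanishes as $n\to\infty$. Only its initial and final values then have to be computed.

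\section{Model and leaf-removal calculations}

We write $\df$ for the number of vertices missed by a maximum matching, and $u(c)=1-2x(c)$. The notation $\tO$ hides powers of $\ln n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. Constants $C$ depend only on $c$.

We recall the standard facts on eq.~(\ref{eq:x}) \cite{KS,AFP}. One has $\beta=e^{-c\alpha}$ and $\alpha=e^{-c\beta}$. For $c\le e$ there is a single root, and $a=b\le1$ with equality only at $c=e$. For $c>e$ there are three roots, and $b<1<a$, $ab<1$. Define
\[
f(w)=1-e^{-c(1-w)},\qquad \psi(w)=w-f(f(w)).
\]
The zeros of $\psi$ are $w_1=1-\alpha$, $w_2=1-\beta$ and the fixed point $w_0$ of $f$. We have $\psi>0$ on $(w_1,1]$. For $c>e$ we also have $\psi'(w_1)=\psi'(w_2)=1-ab>0$, so $\psi>0$ on $(w_2,w_0)$ and $\psi<0$ on $(w_0,w_1)$.

\paragraph{The removal process.}
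Let $p=-\ln(1-c/n)$. Join each pair of vertices by a Poisson$(p)$ number of edges, and give each vertex a Poisson$(p/2)$ number of loops. The simple graph underlying this multigraph $\cG$ is exactly $G(n,c/n)$, so the theorem is a statement about $\E\df(\cG)=n-2\E\nu$. Equivalently, $\cG$ is built by throwing $H_0=2\,\mathrm{Poisson}(n^2p/2)$ half-edges independently onto the vertices and pairing them uniformly.

We reveal the degrees, and then the pairing one edge at a time. A \emph{state} consists of $V$ live vertices and $H$ unpaired half-edges. Of these half-edges, $\Gamma$ belong to deleted vertices and are called \emph{dead}. The degree $d_v$ of a live vertex counts its unpaired half-edges, and $N_d$ is the number of live vertices of degree $d\ge0$. The \emph{residual graph} is obtained by completing the pairing and discarding all edges that contain a dead half-edge. There are three moves.
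\begin{itemize}
\item \emph{Dead move}, made whenever $\Gamma>0$. A dead half-edge is paired, and the resulting edge is discarded.
\item \emph{Leaf move}, made if $\Gamma=0<N_1$. The half-edge of a leaf is paired, and the leaf and its neighbour are deleted.
\item \emph{Forced move}, possible at a \emph{stall}, that is, when $\Gamma=N_1=0$. A live vertex of degree two is deleted.
\end{itemize}
The first two moves leave the deficiency $\df$ of the residual graph unchanged. The third changes it by at most one, and is used only for the lower bound on $\E\nu$ at $c=e$.

To choose partners we give the half-edges independent uniform marks in $(0,1)$, much as in ref.~\cite{JL}. A dead move picks the other unpaired half-edge of smallest mark, and a leaf move picks the one of largest mark. Let $w_-$ and $w_+$ be the last marks picked by the two kinds of move (initially $0$ and $1$), and let $\varphi=w_+-w_-$. Given the past, the marks of the unpaired half-edges are independent and uniform in the window $(w_-,w_+)$. In particular the partner is uniformly distributed. Put
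\[
P(\xi)=\sum_{v\ \rm live}\xi^{d_v},\qquad g(\xi)=P'(\xi)/H,\qquad q_d=dN_d/H .
\]

\medskip\noindent\textbf{Lemma 1.} \emph{Fix $\varepsilon>0$. W.o.p.\ the following hold at all times with $H\ge n^{1/7}$.}
\begin{enumerate}
\item[(i)] \emph{All degrees and $\Gamma$ are at most $\ln n$, and $H=(1+o(1))\,cn\varphi^2$.}
\item[(ii)] \emph{Uniformly in $d\ge3$, and also for $d=2$ before the first forced move,}
\[
N_d=(1+o(1))\,ne^{-c(1-w_-)}(c\varphi)^d/d!+O(n^{1/20}).
\]
\item[(iii)] \emph{While $\varphi\ge\varepsilon$ and no forced move has been made, $w_-=f(w_+)+o(1)$ and}
\[
1-g(\xi)=\big[f(w_-+\varphi\xi)-w_-\big]/\varphi+o(1).
\]
\emph{This holds uniformly on $[0,1]$, together with any fixed number of derivatives.}
\end{enumerate}

The proof is in the first appendix. We stop the process as soon as an estimate that holds w.o.p.\ fails. All quantities below are bounded by a power of $n$, so this changes expectations by $o(1)$.

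Setting $\xi=0$ in (iii) gives $N_1/H=\psi(w_+)/\varphi+o(1)$. There are two consequences.

If $c\le e$, then $\varphi\ge\varepsilon$ forces $w_+$ to exceed $w_0=w_1$ by a constant. So there is no stall while $\varphi\ge\varepsilon$, and afterwards $w_\pm=w_0+O(\varepsilon)$.

If $c>e$, the process stalls at $w_+=w_1+o(1)$, $w_-=w_2+o(1)$, because $N_1$ cannot be negative.

\paragraph{An almost conserved energy.}
The Bethe energy of a state is
\begin{equation}\label{eq:F}
F(\xi,\zeta)=P(\xi)+P(\zeta)-V+H(1-\xi)(1-\zeta).
\end{equation}
A point $r=(r_1,r_2)$ is stationary if $g(r_1)=1-r_2$ and $g(r_2)=1-r_1$. The Hessian there is $HJ$, with
\[
J=\begin{pmatrix}\lambda_1&1\\1&\lambda_2\end{pmatrix},\qquad \lambda_i=g'(r_i).
\]

For $c\le e$ we take $r_1=r_2$ to be the unique root of $g(\xi)=1-\xi$ in $[0,1]$. It minimizes the convex function $F(\xi,\xi)$. We then write $\lambda$ for $\lambda_1=\lambda_2$. All vectors below are multiples of $\one=(1,1)^T$ in this case, and $J^{-1}$ is to be read as the scalar $(1+\lambda)^{-1}$.

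For $c>e$ we take $r_1$ to be the largest fixed point in $[0,1]$ of the second iterate of $1-g$, and $r_2=1-g(r_1)$. By Lemma~1(iii) and the signs of $\psi$, we have $r_i=(w_i-w_-)/\varphi+o(1)$. Therefore $\lambda_1=a+o(1)$ and $\lambda_2=b+o(1)$ throughout the process.

In both cases $J^{-1}$ is bounded. Let $\langle\cdot\rangle$ be the average over a uniform unpaired half-edge, and let $D$ be the degree of its vertex. For a dead half-edge we put $D=\infty$, and every term containing a factor $\xi^{D-1}$ is then zero. Thus $g(\xi)=\langle\xi^{D-1}\rangle$. Define
\[
F^*=F(r),\qquad v=(1-r_2,\,1-r_1)^T,\qquad R_{ij}=\langle D\,(r_ir_j)^{D-1}\rangle ,
\]
and the corrected energy
\begin{equation}\label{eq:h}
h=F^*+\tfrac12\tr(J^{-1}R)+v_1v_2-v^TJ^{-1}v .
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{Given the past, a leaf move or a dead move satisfies}
\begin{gather*}
\E\Delta h=\tO(H^{-2}),\qquad \E\Delta F^*=\tO(H^{-1}),\\
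\E\Delta\lambda_i=\tO(H^{-2}),\qquad \Delta\lambda_i=\tO(H^{-1}).
\end{gather*}

\noindent\emph{Proof.} Let $\omega=0$ for a leaf move and $\omega=1$ for a dead move. If the partner has degree $D$, then $\Delta H=-2$ and
\[
\Delta P(\xi)=\theta(\xi)-(1-\omega)\xi,\qquad \theta(\xi)=-(\xi-\omega)\xi^{D-1}.
\]
Since $V=P(1)$, the function $F$ changes by
\[
Z(\xi,\zeta)=(\xi-\omega)(1-\zeta-\xi^{D-1})+(\zeta-\omega)(1-\xi-\zeta^{D-1}).
\]
On $[0,1]^2$ the derivatives of $Z$ are $\tO(1)$ and those of $F$ are $\tO(H)$. Taylor's formula gives, with $Z$ and $\nabla Z$ evaluated at $r$,
\begin{equation}\label{eq:taylor}
\Delta r=-\frac{J^{-1}\nabla Z}{H}+\tO(H^{-2}),\qquad
\Delta F^*=Z-\frac{\nabla Z^TJ^{-1}\nabla Z}{2H}+\tO(H^{-2}).
\end{equation}
Hence $\lambda_i$, $R$ and $v$ change by $\tO(1/H)$. Write $\cD$ for $H\,\E\Delta$, computed up to $\tO(1/H)$. Put $m=r-\omega\one$, and let $\hat m=(m_2,m_1)^T$.

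By stationarity $\langle Z\rangle=0$. The partner is uniform among all half-edges except the one being paired. That one has $D=1$ or $D=\infty$, and gives $Z=-2m_1m_2$ in either case. So $\E Z=m\cdot\hat m/(H-1)$. In all other terms we may replace $\E$ by $\langle\cdot\rangle$.

Let $\theta'=(\theta'(r_1),\theta'(r_2))^T$ and $y=v-\hat m$. Then $\nabla Z=\theta'+y$ and $\langle\nabla Z\rangle=-Jm$. Substituting in eq.~(\ref{eq:taylor}), we obtain $\cD r=m$ and
\begin{equation}\label{eq:DF}
\cD F^*=m\cdot v-\tfrac12\langle\theta'^TJ^{-1}\theta'\rangle+\tfrac12\,y^TJ^{-1}y .
\end{equation}

Next, $\lambda_i=P''(r_i)/H$. The changes of $P$, of $r_i$ and of $H$ contribute in turn
\[
\cD\lambda_i=[-m_ig''(r_i)-2\lambda_i]+m_ig''(r_i)+2\lambda_i=0 .
\]

The entries of $R$ are values of $\partial_\xi\partial_\zeta[P(\xi\zeta)]/H$. With $\mathcal L=(\xi-\omega)\partial_\xi+(\zeta-\omega)\partial_\zeta$, the changes of $r$ and $H$ act on this function as $\mathcal L+2$. We have $(\mathcal L+2)\partial_\xi\partial_\zeta=\partial_\xi\partial_\zeta\mathcal L$. Using $\omega^2=\omega$, we also have
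\[
\langle\Delta P(\xi\zeta)\rangle+H^{-1}\mathcal L[P(\xi\zeta)]
=(\xi-\omega)(\zeta-\omega)\,g(\xi\zeta)-(1-\omega)\xi\zeta .
\]
The first term on the right is $\langle\theta(\xi)\theta(\zeta)\rangle$. Therefore $\cD R=\langle\theta'\theta'^T\rangle-(1-\omega)\one\one^T$.

Finally $\cD v=-\hat m$, so $\cD(v_1v_2-v^TJ^{-1}v)=-m\cdot v+2\hat m^TJ^{-1}v$. Adding these contributions to eq.~(\ref{eq:DF}) gives
\[
\cD h=\tfrac12(v+\hat m)^TJ^{-1}(v+\hat m)-\tfrac12(1-\omega)\one^TJ^{-1}\one .
\]
This vanishes, because $v+\hat m=(1-\omega)\one$. \hfill$\square$

\paragraph{The initial value.}
We expand the initial $F$ around $(w_1,w_2)$. In this paragraph $v$, $J$ and $R$ denote their limiting initial values. So $v=(\beta,\alpha)^T$, $(\lambda_1,\lambda_2)=(a,b)$, and $D-1$ is Poisson$(c)$.

An initial degree satisfies $\E(1-t)^{d_v}=\exp(-npt+pt^2/2)$, and $np=c+c^2/(2n)+O(n^{-2})$. Hence
\begin{equation}\label{eq:EF}
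\E F(w_1,w_2)=nu(c)-\tfrac12ab+\tfrac12c\alpha\beta(\alpha+\beta)+o(1).
\end{equation}
The gradient at this point has components $\sum_v\gamma_i(d_v)$, where $\gamma_i(d)=d\,(w_i^{d-1}-v_i)$. It has mean $O(1)$ and is $\tO(\sqrt n)$ w.o.p. For $d$ distributed as Poisson$(c)$,
\[
\E\gamma_i(d)=0,\qquad
\E[\gamma_i(d+1)-\gamma_i(d)]=\langle Dw_i^{D-1}\rangle-(1+c)v_i=-c\alpha\beta .
\]
Two distinct vertices share a Poisson$(p)$ number of edges, so they contribute a covariance $p(c\alpha\beta)^2+O(p^2)$. The covariance matrix of the gradient is therefore $cn\Sigma+O(1)$, with
\[
\Sigma_{ij}=\langle D(w_i^{D-1}-v_i)(w_j^{D-1}-v_j)\rangle+(c\alpha\beta)^2 .
\]
Put $\hat v=(\alpha,\beta)^T$. Since $J\hat v=v+c\alpha\beta\one$, this reads
\[
\Sigma=R-(2+c)\,vv^T+J\hat v\hat v^TJ .
\]
Moving to the stationary point gives $\E F^*=\E F(w_1,w_2)-\frac12\tr(J^{-1}\Sigma)+o(1)$. In eq.~(\ref{eq:h}) the terms in $R$ now cancel. With $\hat v^TJ\hat v=2\alpha\beta+c\alpha\beta(\alpha+\beta)$, we are left with
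\begin{equation}\label{eq:h0}
\E h_{\rm initial}=nu(c)-\frac{ab}2+\frac c2\,v^TJ^{-1}v+o(1).
\end{equation}
For $c\ne e$ the third term equals $ab(2-a-b)/[2c(1-ab)]$, so eq.~(\ref{eq:h0}) supplies the first two terms of $\kappa$. For $c=e$ we need only $\E F^*_{\rm initial}=nu(e)+O(1)$.

\paragraph{The case $c<e$.}
Run the process until the first time $\tau$ with $\Gamma=0$ and $H\le n^{1/6}$. By Lemma~2 and Azuma's inequality, w.o.p.\ $\lambda=b+o(1)$ up to time $\tau$. A stall could occur only with $\varphi<\varepsilon$. Lemma~1(ii) would then give $\lambda\ge q_2=1-O(\varepsilon)$, which is impossible for small $\varepsilon$ because $b<1$. So $\tau$ is reached, and Lemma~2 gives $\E h_\tau=\E h_{\rm initial}+o(1)$.

A triple of half-edges at a live vertex is hit by a move with probability $3/(H-1)$. The expected number of such triples at time $\tau$ is thus $O(n(H/n)^{3/2})=O(n^{-1/4})$. The residual graph always has $|\df-h|=\tO(H)$. So states with a vertex of degree three or more contribute $\tO(n^{1/6-1/4})=o(1)$.

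In every other state the residual graph consists of $N_0$ isolated vertices, paths and cycles. Here $\lambda=2N_2/H$, $g(\xi)=1-\lambda+\lambda\xi$ and $r_1=\lambda/(1+\lambda)$. Equation~(\ref{eq:h}) becomes
\begin{equation}\label{eq:hend}
h=N_0+\frac{H\lambda(1-\lambda)}{2(1+\lambda)}+\frac{1-\lambda}{1+\lambda}+\frac{2\lambda^3+\lambda-1}{(1+\lambda)^3}.
\end{equation}
The deficiency is the number of components of odd order. Let
\[
\Pi_j=\prod_{i=0}^{j-1}\frac{2N_2-2i}{H-1-2i}\le\Big(\frac{2N_2}{H-1}\Big)^j .
\]
The expected number of cycles of length $j$ is $\Pi_j/(2j)$. So the expected number of odd cycles, loops included, is
\begin{equation}\label{eq:cycles}
\sum_{j\ \rm odd}\frac{\lambda^j}{2j}+o(1)=\frac14\ln\frac{1+\lambda}{1-\lambda}+o(1).
\end{equation}
The path from a given leaf has $j$ inner vertices with probability $\Pi_j(N_1-1)/(H-1-2j)$. For $j\le\ln^2H$ this equals
\[
(1-\lambda)\lambda^j\Big[1+\frac1H\Big((j+1)^2-\frac{j(j-1)}\lambda-\frac1{1-\lambda}\Big)+O\Big(\frac{1+j^4}{H^2}\Big)\Big],
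\]
and larger $j$ are negligible. Sum over odd $j$ and multiply by the number $H(1-\lambda)/2$ of paths. The expected number of odd paths is
\[
\frac{H\lambda(1-\lambda)}{2(1+\lambda)}+\frac{2\lambda(1+\lambda^2)}{(1+\lambda)^3}-\frac{\lambda^2}{(1+\lambda)^2}-\frac{\lambda}{2(1+\lambda)}+o(1).
\]
Comparing with eq.~(\ref{eq:hend}), and using $\lambda=b+o(1)$, we find
\[
\E\df(\cG)=\E h_\tau-\frac b{2(1+b)}+\frac14\ln\frac{1+b}{1-b}+o(1).
\]
Since $a=b$, this and eq.~(\ref{eq:h0}) prove eq.~(\ref{eq:main}) for $c<e$.

\paragraph{The case $c>e$.}
Run the process until it stalls. It still has order $n$ half-edges then, so Lemma~2 again gives $\E h_{\rm final}=\E h_{\rm initial}+o(1)$. The residual graph consists of $N_0$ isolated vertices and the core $K$, whose minimum degree is at least two.

Now $g(0)=0$ and $g(1)=1$, so $r=(1,0)$, $v=(1,0)^T$ and $F^*=N_0$. Also $R_{11}=1+\lambda_1$, and the other entries of $R$ vanish. Therefore
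\[
h_{\rm final}=N_0+\Big(\frac{1+\lambda_1}2-1\Big)\frac{\lambda_2}{\lambda_1\lambda_2-1}
=N_0-\frac{b(a-1)}{2(1-ab)}+o(1).
\]
We have $\df(\cG)=N_0+\df(K)$. Thus eq.~(\ref{eq:main}) follows from eq.~(\ref{eq:h0}) and the next lemma, which is proved in the second appendix.

\medskip\noindent\textbf{Lemma 3.} \emph{For $c>e$,
$\displaystyle\lim_{n\to\infty}\E\df(K)=\frac14\ln\frac{1+b}{1-b}+\frac12$.}

\paragraph{The case $c=e$.}
Put $Y=1-\lambda$, $z=e\varphi$ and $\delta=n^{1/15}/H$. Note that $\delta\le H^{-1/2}$ for $H\ge n^{1/7}$. By Lemma~1(ii),
\begin{equation}\label{eq:tail}
\sum_{d\ge3}d^4q_d=O(z+\delta),\qquad \sum_{d\ge5}d^4q_d=O(z^3+\delta).
\end{equation}
At a stall we have $\varphi<\varepsilon$ and $e(1-w_-)=1+O(\varepsilon)$, and so
\[
q_3=(1+O(\varepsilon))\,z/2+O(\delta),\qquad q_4=(1+O(\varepsilon))\,z^2/6+O(\delta).
\]
Moreover $\sum_{d\ge2}q_d=1$ at a stall, which gives
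\begin{gather*}
2r_1-1=\sum_{d\ge3}q_d(r_1-r_1^{d-1}),\qquad Y=\sum_{d\ge3}q_d\big[1-(d-1)r_1^{d-2}\big],\\
\frac{F^*-N_0}H=\sum_{d\ge2}\frac{q_d}d\big[2r_1^d-1+d(1-r_1)^2\big].
\end{gather*}
The first equation yields $r_1=\frac12+q_3/8+O(z^2+\delta)$. The other two then become
\[
Y=\frac{q_4-q_3^2}4+O(z^3+\delta),\qquad \frac{F^*-N_0}H=\frac{q_4-q_3^2}{32}+O(z^3+\delta).
\]
Here $q_4-q_3^2=-(1+O(\varepsilon))z^2/12+O(\delta)$ and $z^2=(1+o(1))\,eH/n$. Fixing $\varepsilon$ small, we conclude that at every stall
\begin{equation}\label{eq:stall}
Y\le-\frac H{20n}+C\delta,\qquad F^*\le N_0-\frac{H^2}{150n}+Cn^{1/15}.
\end{equation}

\emph{The left inequality in eq.~(\ref{eq:crit}).} Stop at the first stall or at the time $\tau$ defined above, whichever comes first. We have $\df(\cG)\ge N_0$. At time $\tau$ we have $|F^*-N_0|=O(n^{1/6})$. By Lemma~2 the mean of $F^*$ has changed by $\tO(1)$. So eq.~(\ref{eq:stall}) gives
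\[
\E\df(\cG)\ge nu(e)+\E\Big[\frac{H^2}{150n}\,;\ \text{stall}\Big]-O(n^{1/6}).
\]
By Theorem~1 of ref.~\cite{BC}, the number of degree-two vertices in the core of $G(n,e/n)$, divided by $n^{3/5}$, converges in law to an almost surely positive limit. Each leaf move is a legitimate leaf removal in the underlying simple graph, and the core does not depend on the order of removals. So our process never destroys an edge of that core. With probability at least $1/2$ it therefore stalls with $H\ge n^{3/5}/C$. This gives $\E\df(\cG)\ge nu(e)+n^{1/5}/C$.

\emph{The right inequality in eq.~(\ref{eq:crit}).} Now make a forced move at every stall, and continue until $\tau$. This is possible because $q_2=1-O(\varepsilon)$ at a stall. Let $X$ be the number of forced moves. Each changes $F(\xi,\xi)$ by $1-2\xi^2$, and hence changes $F^*$ by at most one. By Lemma~2,
\begin{equation}\label{eq:upper}
\E\df(\cG)\le nu(e)+2\,\E X+O(n^{1/6}).
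\end{equation}
It remains to prove that $\E X=O(n^{1/5})$.

A forced move lowers $g(\xi)$ by $2\xi/H$, so it raises $r_1$ by at most $2/H$. Since $0\le g''\le1/2$ at a stall, it raises $Y$ by an amount between $1/H$ and $2/H$. By Lemma~2,
\begin{equation}\label{eq:Y}
Y=Y_0+M+\tO(1/H)+(\text{increments due to forced moves}),
\end{equation}
where $M$ is a martingale with increments $\tO(1/H)$. The initial value $Y_0$ is $\tO(n^{-1/2})$ w.o.p., and $\E Y_0^2=O(1/n)$. Indeed, to first order $Y_0$ is $1/n$ times a centred sum over the vertices of a function of the degree.

By Azuma's inequality, w.o.p.\ $M$ has been $\tO(H^{-1/2})$ at all times up to the present one. Apply eq.~(\ref{eq:Y}) from the last forced move, where eq.~(\ref{eq:stall}) holds, or from the start if there was none. This gives $Y\le\tO(H^{-1/2})$. With eq.~(\ref{eq:tail}) we get
\[
1-q_2\le Y+\sum_{d\ge3}(d-1)q_d\le C\sigma,\qquad \sigma=(H/n)^{1/2}+H^{-2/5}.
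\]
In particular $|g'-1|\le C\sigma$ and $g''\le C\sigma$ on $[0,1]$.

These bounds reduce the variance of $M$. A leaf or dead move changes the function $g$ by $(\Delta P'+2g)/(H-2)$, and so moves $r_1$ by $O(D/H)$. Thus
\[
\Delta\lambda=\frac{\Delta P''+2g'}{H-2}+O(\sigma D/H),
\]
with the derivatives evaluated at the new $r_1$, and with $D$ read as $1$ for a dead partner. This is always $O(D^2/H)$. If $D=2$ then $\Delta P''=-2$, and it is $O(\sigma/H)$. By eq.~(\ref{eq:tail}) it follows that $\E(\Delta\lambda)^2\le C\sigma/H^2$.

Consider a block of times with $B/2<H\le B$, and let $\sigma_B$ be the value of $\sigma$ at $H=B$. Let $Q$ be $|Y_0|$ plus the maximum of $|M|$ up to the end of the block. Doob's inequality gives $\E Q^2\le C\sigma_B/B$. Let $X_B$ count the forced moves in the block. Just before the last of them, eqs.~(\ref{eq:stall}) and (\ref{eq:Y}) give
\[
\frac{X_B-1}B-Q-\tO(1/B)\le Y\le-\frac B{40n}+C\delta .
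\]
Hence $X_B\le B\,\big(Q-B/(40n)\big)_++O(n^{1/15})$. For $t>0$ we have $(Q-t)_+\le\min\{Q,\,Q^2/(4t)\}$, so
\[
\E X_B\le O(n^{1/15})+
\begin{cases}
C\,(n/B)^{1/2}, & B\ge n^{3/5},\\
C\,(B^{3/4}n^{-1/4}+B^{3/10}), & B<n^{3/5}.
\end{cases}
\]
Summing over $B=2^k$ gives $\E X=O(n^{1/5})$. With eq.~(\ref{eq:upper}), this completes the proof of the theorem.

\paragraph{Limiting forms.}
Expanding eq.~(\ref{eq:kappa}) gives
\begin{align*}
\kappa(c)&=c-3c^2+\tfrac{23}3c^3+\cdots &&(c\to0),\\
\kappa(c)&=\tfrac12+\big(c-\tfrac12c^2\big)e^{-c}-\tfrac12c^2(c^2-5c+3)e^{-2c}+\cdots &&(c\to\infty).
\end{align*}
Both series can be checked by hand. The first agrees with inclusion--exclusion over connected subgraphs with at most three edges. The exponential terms of the second are the constant terms in the expected numbers of isolated vertices and of pairs of leaves with a common neighbour. Near the transition,
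\[
\kappa(c)\sim\frac14\ln\frac1{e-c}\quad(c\uparrow e),\qquad
\kappa(c)\sim\Big(\frac{3e}{8(c-e)}\Big)^{1/2}\quad(c\downarrow e).
\]

\section{Conclusion}

The formula $nx(c)$ gives the average size of a maximum matching up to a bounded error at every fixed $c\neq e$, and eq.~(\ref{eq:kappa}) identifies that error. It consists of a rational function of $a$, $b$ and $c$, a logarithm that counts the odd cycles of the core, and, for $c>e$, a term $1/2$ from the parity of the core.

At $c=e$ the error is unbounded, and $nx(e)$ overestimates the average by an amount of order $n^{1/5}$. The reason is that leaf removal stalls on a core of size $n^{3/5}$ whose symmetric Bethe energy is negative, whereas a number of unmatched vertices cannot be negative. We have not determined the prefactor of $n^{1/5}$, nor shown that it has a limit.

\section{Appendix: degree estimates}

We prove Lemma~1. Given $H_0=cn+\tO(\sqrt n)$, the marked half-edges are distributed as $n$ independent Poisson processes on $(0,1)$ of rate $H_0/n$, conditioned on having $H_0$ points in all. The conditioning event has probability of order $n^{-1/2}$. So Chernoff and Bernstein bounds for independent vertices remain valid w.o.p. This also justifies the concentration of the initial sums used above.

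(i) The bound on the degrees follows from the Poisson tail. Dead half-edges are created only when $\Gamma=0$, so $\Gamma\le\ln n$. Each pairing multiplies $\varphi$ by $\exp[-E/(H-1)]$, where the variables $E$ are independent and exponential with mean one. Hence w.o.p.\ $\ln\varphi=\frac12\ln(H/H_0)+\tO(H^{-1/2})$ at all times with $H\ge n^{1/7}$.

(ii) A live vertex of degree $d\ge2$ has no mark in $[w_+,1)$ and exactly $d$ marks in the window. Conversely, consider a vertex with these two properties. It was not picked by a leaf move. It was not removed as a leaf either, since it would then have at most one mark in the window. So it is live with degree $d$, unless a forced move deleted it, which is possible only for $d=2$.

For a fixed window and independent vertices, the number of such vertices is binomial. Its mean $\mu$ is the main term of (ii), up to a factor $1+o(1)$. W.o.p.\ it is within $n^{-1/100}\mu+n^{1/20}$ of $\mu$. Take a union bound over $d\le\ln n$ and over all windows with endpoints in a grid of mesh $n^{-3}$. W.o.p.\ no cell of the grid contains more than $\ln n$ marks, so the estimate extends to all windows.

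(iii) Summing (ii) over $d\ge2$, and using $g(1)=1-\Gamma/H$, gives
\[
1-g(\xi)=[f(w_-+\varphi\xi)-f(w_+)]/\varphi+o(1),
\]
together with its derivatives. It remains to show that
\[
W=w_--f(w_+)+\Gamma/(cn\varphi),
\]
which starts at zero, stays $o(1)$.

Each pairing shortens the window by $\varphi/H=(1+o(1))/(cn\varphi)$ on average. A dead move raises $w_-$ by this amount and lowers $\Gamma$ by $1+o(1)$ on average. A leaf move lowers $w_+$ by this amount and raises $\Gamma$ by $g'(1)+o(1)=-f'(w_+)+o(1)$ on average. In both cases $W$ has drift $o(1/n)$. Its increments are $\tO(1/n)$ w.o.p., and Azuma's inequality finishes the proof. \hfill$\square$

\section{Appendix: matchings of the core}

We prove Lemma~3. For simple graphs, Frieze and Pittel \cite{FP} showed that with probability tending to one the only obstructions in such a core are odd cycles and parity. We need the statement in mean, so we give a proof with error bounds. It uses the edge-colouring and sprinkling idea of ref.~\cite{BF}.

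Given its degrees, $K$ is a uniform pairing. By Lemma~1 we may assume that
\begin{equation}\label{eq:core}
\frac{2N_2}H\to b,\qquad \sum_v\frac{d_v(d_v-1)}H\to a,\qquad \sum_v2^{d_v}\le Cn .
\end{equation}
Given instead its vertex set, $K$ is the Poisson multigraph on that set conditioned to have minimum degree at least two. This is because replacing $K$ by any other such multigraph affects none of the leaf removals.

Let a prime denote the removal of all components that are cycles. As in eq.~(\ref{eq:cycles}), these components contain $O(1)$ vertices on average, and they contribute the logarithm in Lemma~3. It suffices to show that
\begin{equation}\label{eq:goal}
\Pr[\df(K')\ge k]=O(n^{1-k})\quad(k=2,3),
\end{equation}
and that the order of $K'$ is odd with probability $\frac12+o(1)$.

Colour each edge of $K$ red with probability $\eta$, and blue otherwise. We shall fix a small constant $\epsilon$ first, and then take $\eta$ much smaller.

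\paragraph{Traps.}
A \emph{trap} is a subgraph of $K$ of minimum degree at least two, with vertex set split as $T\cup A$, such that:
\begin{itemize}
\item it has no edge inside $A$;
\item every component that it induces on $T$ is a single vertex or contains a cycle;
\item every edge of $K$ that meets $T$ and is not in the trap is red.
\end{itemize}
Its \emph{excess} is its number of edges minus its number of vertices. It is \emph{small} if $|T|\le\epsilon n$. We claim that, for fixed $\rho_0\ge1$,
\begin{equation}\label{eq:trap}
\Pr[\text{there is a small trap of excess at least }\rho_0]=O(n^{-\rho_0}).
\end{equation}

Components of the trap that are cycles can be dropped. A trap of excess $\rho\ge1$ then has $i\le2\rho$ vertices of degree at least three, joined by $i+\rho$ paths. By the first two conditions, the inner vertices of each path form a run in $T$, then an alternating stretch $ATA\cdots A$, then another run in $T$. Any of these parts may be empty.

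By eq.~(\ref{eq:core}) and the Cauchy--Schwarz inequality, a small trap has $O(\sqrt\epsilon\,n)$ edges. So each prescribed edge costs a factor at most $1/H'$ in probability, where $H'=(1-O(\sqrt\epsilon))H$. Each unused half-edge at an inner vertex in $T$ costs a factor $\sqrt\eta$, since it must lie in a red edge. Summing over the choice of an inner vertex and of its two half-edges gives the weights
\[
a'=\sum_v\frac{d_v(d_v-1)}{H'},\qquad b'=\sum_v\frac{d_v(d_v-1)\,\eta^{(d_v-2)/2}}{H'}
\]
for $A$ and $T$ respectively. For small $\epsilon$ and $\eta$ these are close to $a$ and $b$. So $b'<1$ and $a'b'<1$, and each path has total weight at most
\[
\frac1{H'(1-b')^2}\Big(1+\frac{a'}{1-a'b'}\Big)\le\frac Cn .
\]
The $i$ branch vertices, with their labels and half-edges, can be chosen in at most $(Cn)^i/i!$ ways. These half-edges can be paired in at most $(6\rho)^{i+\rho}$ ways. The expected number of small traps of excess $\rho$ without cycle components is thus at most
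\[
\sum_{i\le2\rho}\frac{(Cn)^i}{i!}\Big(\frac{C\rho}n\Big)^{i+\rho}\le\Big(\frac{C'\rho}n\Big)^\rho .
\]
Since $\rho=O(\sqrt\epsilon\,n)$, summing over $\rho\ge\rho_0$ proves eq.~(\ref{eq:trap}) for small $\epsilon$.

\paragraph{Useful pairs.}
We use two classical facts \cite{LP}. Let $S$ be the set of vertices missed by some maximum matching of a graph, and let $A$ be the set of their neighbours outside $S$.
\begin{itemize}
\item By the Gallai--Edmonds theorem, $S$ induces $|A|+\df$ components. Each is factor-critical, and so is a single vertex or contains a cycle. Each vertex of $A$ is adjacent to at least two of them.
\item The sets missed by maximum matchings are the bases of a matroid. So the relation ``$s=s'$, or no maximum matching misses both $s$ and $s'$'' is an equivalence relation on $S$.
\end{itemize}

Let $L$ be a spanning subgraph of $K$ that contains all blue edges and has minimum degree at least two. Suppose that $\df(L')\ge k\ge2$ and that $K$ has no small trap of excess at least $k-1$.

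Form $S$ and $A$ for $L'$. The edges of $L'$ that meet $S$ form a trap with $T=S$. Every component induced on $S$ meets more edges than it has vertices, since $L'$ has minimum degree at least two and no cycle component. The excess is therefore at least $k$, and so $|S|>\epsilon n$.

For $s\in S$, let $S_s$ be the set of vertices missed by some maximum matching of $L'-s$. It is the complement in $S$ of the class of $s$. We claim that $|S_s|\ge\epsilon n/2$.

Suppose not. By the Gallai--Edmonds theorem for $L'-s$, the set $S_s$ has at most $|S_s|$ outside neighbours in $L'$. So some $s'\in S$ is neither in $S_s$ nor adjacent to it. This $s'$ is in the class of $s$, whence $S_{s'}=S_s$. The edges meeting $S_{s'}$ are the same in $L'-s'$ as in $L'$. By the count just made they form a small trap of excess at least $k-1$, a contradiction.

Call an ordered pair $(s,t)$ \emph{useful} if $s\in S$ and $t\in S_s$. Adding the edge $st$ lowers $\df(L')$ by two.

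\paragraph{The blue graph.}
Theorem~2 of ref.~\cite{BLS} concerns graphs converging locally to a unimodular Galton--Watson tree. In our notation it states that $\df/V$ converges to $\max_{0\le\xi\le1}\Phi(\xi)$, where $\Phi(\xi)$ is the limit of $F(\xi,1-g(\xi))/V$.

For the degrees of $K$ we have $\Phi(0)=\Phi(1)=0$. By Lemma~1(iii), $\Phi'(\xi)$ is a positive multiple of $-\psi(w_2+(w_1-w_2)\xi)$. Hence $\Phi<0$ on $(0,1)$.

The blue graph has $P(\eta+(1-\eta)\xi)$ in place of $P(\xi)$ and $(1-\eta)H$ in place of $H$. Its function $\Phi_\eta(\xi)$ is smooth in $(\eta,\xi)$. Because $P(0)=P'(0)=0$ for $K$, both $\Phi_\eta(0)$ and $\Phi_\eta(1)$ are $O(\eta^2)$. It follows that $\max\Phi_\eta=o(\eta)$ as $\eta\to0$.

Switching two edges or recolouring one changes $\df$ by $O(1)$. By Azuma's inequality, the blue graph therefore has deficiency at most $\chi(\eta)\,\eta n$ w.o.p., where $\chi(\eta)\to0$ as $\eta\to0$.

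\paragraph{Sprinkling.}
Reveal first the blue edges. Then reveal the red edges at all vertices of blue degree less than two. Then reveal the red edges at all vertices on cycle components of the graph obtained so far. Call the result $L_0$, and let $U$ be the set of vertices used in neither of the last two steps. The graph $L_0$ has minimum degree at least two and the same cycle components as $K$. The conditioning on minimum degree is already satisfied by $L_0$. So the remaining red edges form an unconditioned Poisson multigraph on $U$ with rate $\eta p$.

W.o.p.\ only $O(\eta n)$ vertices of $K$ lie outside $U$. For the second step this follows by counting red edges. The cycles of the third step consist of vertices of blue degree at most two. In the local limit, a path of $\ell$ such vertices starts at the root with probability at most $C(b+O(\sqrt\eta))^\ell$. This is because each vertex of degree three or more on it needs a red edge, and a red edge serves at most two vertices. Local statistics are concentrated by Azuma's inequality, and short cycles cover $o(n)$ vertices. So the third step involves $o(n)$ vertices w.o.p.

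Take $\eta$ so small that at most $\epsilon n/4$ vertices of $K$ lie outside $U$. Add the remaining red edges one at a time; w.o.p.\ there are at least $\eta n/C$ of them. Each is a uniform ordered pair from $U$. As long as the current graph $L$ has $\df(L')\ge k$, either $K$ has a small trap of excess at least $k-1$, or at least $\epsilon^2n^2/8$ pairs from $U$ are useful.

We start with $\df(L_0')\le\chi(\eta)\,\eta n$. For small $\eta$, Azuma's inequality shows that w.o.p.\ the deficiency falls below $k$ unless such a trap exists. It never increases when an edge is added. With eq.~(\ref{eq:trap}), this proves eq.~(\ref{eq:goal}).

\paragraph{Parity.}
Let $I$ be the number of isolated vertices of $\cG$ and $E'$ the number of edges of $K'$. Let $I_2$ be the number of vertices of $K'$ whose degree in $\cG$ is two. A core vertex has degree two in $\cG$ exactly when it has just two marks, both in the final window. So the estimates of the first appendix give, in probability,
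\[
I\sim ne^{-c},\qquad E'\sim cn\varphi^2/2,\qquad I_2\sim ne^{-c}(c\varphi)^2/2 ,
\]
with $\varphi=\beta-\alpha$.

Choose a uniform isolated vertex of $\cG$, and use it to subdivide a uniform edge of $K'$. This adds one vertex to $K'$ and leaves the leaf removals unchanged. Subdividing an edge of multiplicity $j$ multiplies the Poisson weight of the multigraph by $pj$, and that edge is chosen with probability $j/E'$. An outcome has one preimage for each vertex counted by $I_2$. The law of the outcome therefore has density
\[
\frac{I_2}{p\,(I+1)(E'-1)}
\]
with respect to the law of $\cG$. This density tends to one in probability, so the two laws agree up to $o(1)$ in total variation. The operation reverses the parity of the order of $K'$. Each parity thus has probability $\frac12+o(1)$, and Lemma~3 follows. \hfill$\square$

\end{document}
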